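\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LP}{\mathcal{L}-\mathcal{P}}
\newcommand{\Ha}{\mathcal{H}^{(\alpha)}}
\newcommand{\sq}{\{\gamma_n\}_{n=0}^{\infty}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Coefficients of Hermite diagonal operators]{Hermite diagonal operators and the generating function of their coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Forg\'acs and Piotrowski on the coefficient polynomials of a Hermite diagonal operator. One generating function yields their explicit formula and, by the Gauss--Lucas theorem, the reality of the zeros for Hermite multiplier sequences. It also yields the converse for every function in $\LP^+$, with no additional hypotheses, which solves a problem they left open.\newline {\bf MSC 30C15, 26C10}
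\end{abstract}
\maketitle

\section{Introduction}
The linear operators on $\R[x]$ which preserve the reality of zeros were classified by Borcea and Br\"and\'en \cite{BB}, nearly a century after P\'olya and Schur \cite{PS} had settled the case of operators diagonal in the monomial basis. For any basis $\mathcal{B}=\{b_n(x)\}_{n=0}^\infty$, a real sequence $\sq$ is called a \emph{$\mathcal{B}$-multiplier sequence} if the operator $b_n\mapsto\gamma_nb_n$ is reality preserving; the monomials give the \emph{classical} multiplier sequences. For the generalized Hermite polynomials $\Ha_n(x)$, work of Tur\'an and of Bleecker and Csordas \cite{BC} led to a complete description by Piotrowski \cite{P}, which Br\"and\'en and Ottergren \cite{BO} later proved anew.

Every linear operator $T:\R[x]\to\R[x]$ can be written in exactly one way as
\begin{equation}\label{diffop}
T=\sum_{k=0}^{\infty}Q_k(x)D^k\qquad\left(D=\frac{d}{dx},\quad Q_k\in\R[x]\right),
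\end{equation}
since applying both sides to $1,x,x^2,\dots$ determines $Q_0,Q_1,Q_2,\dots$ in turn. Forg\'acs and Piotrowski \cite{FP} considered \emph{Hermite diagonal} operators, that is, those with
\begin{equation}\label{T}
T[\Ha_n(x)]=\gamma_n\Ha_n(x)\qquad(n=0,1,2,\dots),
\end{equation}
and studied two problems about them.

\begin{prob}\label{p1}
Express the polynomials $Q_k(x)$ in terms of the eigenvalues $\gamma_n$.
\end{prob}
\begin{prob}\label{p2}
Determine whether the zeros of the $Q_k(x)$ reveal that $T$ is reality preserving.
\end{prob}

They solved Problem \ref{p1} with a formula \cite[Theorem 3.1]{FP}, which they verified by expanding products of Hermite polynomials and rearranging the resulting triple sum. Towards Problem \ref{p2}, they proved that the $Q_k$ of a non-trivial, non-negative Hermite multiplier sequence have only real zeros \cite[Theorem 3.7]{FP}, by applying a succession of classical multiplier sequences, separately for even and odd $k$. Two further arguments gave partial converses for $\varphi(x)=\sum\gamma_nx^n/n!$ in $\LP^+$. One requires $\varphi$ to have finitely many zeros \cite[Theorem 3.9]{FP}, and the other imposes the hypothesis on every shifted sequence $\{\gamma_{n+p}\}_{n=0}^\infty$ \cite[Theorem 3.16]{FP}. The full converse was posed as \cite[Problem 5.2]{FP}. Bates \cite{Ba} subsequently found other formulas for the $Q_k$ and extended the theorem on real zeros. Coefficient polynomials of other operators are studied in \cite{Ch} and \cite{CSW}.

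In this paper we derive all four theorems from one generating function (Theorem \ref{formula}). The formula is obtained by reading off a coefficient, and the reality of the zeros by one application of the Gauss--Lucas theorem (Theorem \ref{real}). A single estimate, which uses little more than the binomial theorem, replaces both partial converses and proves the full one (Theorems \ref{nonreal} and \ref{equiv}). In the penultimate section we drop the assumption that the sequence is non-negative, and so solve \cite[Problem 5.2]{FP}; we know of no earlier solution. Two open problems close the paper.

Several of the ideas are borrowed. The symbol $T[e^{xt}]$ is the main tool of \cite{BB}, and it was computed for Hermite diagonal operators in \cite[Section 3]{BO}; the proof of Theorem \ref{formula} starts from that computation. The substitution in the proof of Theorem \ref{real} has an analogue for Laguerre bases in \cite[Section 2.2]{BO}. Encoding a sequence by a linear functional is the umbral method \cite{RR}. The role of $e^{-x}\varphi(x)$ was recognized in \cite[Lemma 3.6]{FP}, and our converse applies to all the coefficients of $Q_k$ a sign test which \cite[Lemma 3.8]{FP} applies to the top two. We use no result of \cite{FP} in the proofs.

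\section{Preliminaries}
The zero polynomial is regarded as having only real zeros. With this convention, Hurwitz's theorem says that a limit of polynomials of bounded degree with only real zeros has only real zeros.

\subsection{The Laguerre-P\'olya class}
To a real sequence $\sq$ we attach the formal power series
\[
\varphi(x)=\sum_{n=0}^\infty\frac{\gamma_n}{n!}x^n .
\]
\begin{defn}
We write $\varphi\in\LP^+$ if
\begin{equation}\label{product}
\varphi(x)=e^{\sigma x}h(x),\qquad h(x)=cx^{\ell}\prod_{j=1}^{\omega}\left(1+\frac{x}{x_j}\right),
\end{equation}
where $\sigma\ge0$, $c>0$, $\ell\geq0$ is an integer, $0\le\omega\le\infty$, $x_j>0$ and $\sum1/x_j<\infty$.
\end{defn}
We have excluded $\varphi\equiv0$, for which $T=0$ and there is nothing to prove. The following theorem is needed only in Section \ref{signs}.

\begin{thm}[\cite{PS}]\label{PSthm}
A real sequence which is not identically zero is a classical multiplier sequence if and only if one of the four series $\pm\varphi(\pm x)$ belongs to $\LP^+$.
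\end{thm}

\subsection{Hermite polynomials}
Fix $\alpha>0$, and let $E=e^{-\alpha D^2/2}$, an operator on $\R[x]$. The generalized Hermite polynomials are $\Ha_n(x)=E[x^n]$. Equivalently,
\begin{equation}\label{hermite}
\sum_{n=0}^\infty\Ha_n(x)\frac{t^n}{n!}=E[e^{xt}]=e^{xt-\alpha t^2/2}.
\end{equation}
A sequence is \emph{trivial} if it vanishes outside two consecutive indices.

\begin{thm}[{\cite[Theorem 152 and Lemma 161]{P}; see also \cite[Section 3]{BO}}]\label{Pthm}
A non-negative sequence is a non-trivial $\Ha$-multiplier sequence if and only if $\varphi\in\LP^+$ with $\sigma\ge1$.
\end{thm}
As in \cite{FP}, this theorem serves to translate between multiplier sequences and the condition $\sigma\geq1$. Everything that relates $\sigma$ to the polynomials $Q_k$ is proved below.

\subsection{Auxiliary results}
We include the proofs of two classical facts. The first is a case of the Hermite--Poulain theorem.

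\begin{lem}\label{heat}
If $f\in\R[x]$ has only real zeros, then so does $E[f]$.
\end{lem}
\begin{proof}
If $f$ is non-constant with only real zeros, then $f'/f$ is non-real off the real axis. Hence $1+aD$ is reality preserving for every real $a$. Now $E[f]$ is the limit of $(1-a_nD)^n(1+a_nD)^nf$, where $a_n=\sqrt{\alpha/(2n)}$.
\end{proof}

\begin{lem}\label{typezero}
The function $h$ in \eqref{product} satisfies $|h^{(n)}(0)|^{1/n}\to0$.
\end{lem}
\begin{proof}
Let $\ve>0$. Using $|1+z/x_j|\le e^{|z|/x_j}$ for all but finitely many $j$, we get $|h(z)|\le Ce^{\ve|z|}$ for some $C$. Cauchy's estimate on $|z|=n/\ve$ then gives $|h^{(n)}(0)|\le C(e\ve)^n$.
\end{proof}

\section{Main results}
From now on $T$ is the operator \eqref{T}, with coefficient polynomials $Q_k(x)$. Define a linear functional $L$ on polynomials in a new variable $r$ by
\[
L[r^n]=\gamma_n\qquad(n=0,1,2,\dots).
\]
We apply $L$ (in $r$), and $T$ and $E$ (in $x$), to formal power series one coefficient at a time, so no question of convergence arises. For example,
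\begin{equation}\label{shift}
L[e^{(r-a)z}]=e^{-az}\varphi(z)\qquad(a\in\R).
\end{equation}
The reversed Jensen polynomials of the sequence are
\[
g_n^*(x)=\sum_{j=0}^n\binom nj\gamma_jx^{n-j}=L[(r+x)^n].
\]
Taking $a=1$ in \eqref{shift}, we set
\[
\psi(z):=e^{-z}\varphi(z)=\sum_{n=0}^\infty g_n^*(-1)\frac{z^n}{n!}.
\]

\subsection{The coefficient polynomials}
\begin{thm}\label{formula}
For every real sequence $\sq$,
\begin{equation}\label{gf}
\sum_{k=0}^\infty Q_k(x)t^k=L\left[e^{(r-1)xt-\alpha(r^2-1)t^2/2}\right]=E\left[\psi(xt-\alpha t^2)\right].
\end{equation}
Consequently, for all $k\geq0$,
\begin{align}
Q_k(x)&=\sum_{j=0}^{[k/2]}\frac{(-\alpha/2)^j}{j!\,(k-2j)!}\,L\left[(r-1)^{k-j}(r+1)^j\right]x^{k-2j}\label{monomial}\\
&=\sum_{j=0}^{[k/2]}\frac{(-\alpha)^j}{j!\,(k-2j)!}\,g_{k-j}^*(-1)\,\Ha_{k-2j}(x).\label{FPformula}
\end{align}
\end{thm}
\begin{proof}
By \eqref{hermite} we have $e^{xt}=e^{\alpha t^2/2}\sum\Ha_n(x)t^n/n!$. Applying $T$, in the form \eqref{diffop} on the left and \eqref{T} on the right, gives
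\[
e^{xt}\sum_{k=0}^\infty Q_k(x)t^k=e^{\alpha t^2/2}\sum_{n=0}^\infty\gamma_n\Ha_n(x)\frac{t^n}{n!}=e^{\alpha t^2/2}L\left[e^{rxt-\alpha r^2t^2/2}\right].
\]
This is the first equality in \eqref{gf}. Put $s=r-1$. Since $r^2-1=s^2+2s$, the exponential in \eqref{gf} equals
\[
e^{sxt-\alpha s^2t^2/2}\,e^{-\alpha st^2}=E\left[e^{s(xt-\alpha t^2)}\right],
\]
and $L[e^{sz}]=\psi(z)$ gives the second equality. The coefficient of $t^k$ in the middle member of \eqref{gf} is \eqref{monomial}. In the last member it is \eqref{FPformula}, by the binomial expansion of $(xt-\alpha t^2)^{k-j}$ and $E[x^n]=\Ha_n(x)$.
\end{proof}

\begin{rem}
Equation \eqref{FPformula} is the formula of \cite[Theorem 3.1]{FP}. An equivalent of \eqref{monomial} was deduced from it in \cite[proof of Theorem 31]{Ba}. The argument above remains valid for $\alpha=0$, where it gives the known coefficients $g_k^*(-1)x^k/k!$ of the operator $x^n\mapsto\gamma_nx^n$.
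\end{rem}

\subsection{Reality of the zeros}
The last member of \eqref{gf} turns $Q_k$ into a derivative at $t=0$, to which the Gauss--Lucas theorem applies.

\begin{thm}\label{real}
If $\varphi\in\LP^+$ with $\sigma\ge1$, then every $Q_k(x)$ has only real zeros. In particular, this holds for every non-trivial, non-negative $\Ha$-multiplier sequence.
\end{thm}
\begin{proof}
Let $P_k(x)$ be the coefficient of $t^k$ in $\psi(xt-\alpha t^2)$, so that $Q_k=E[P_k]$. By Lemma \ref{heat} it suffices to show that $P_k$ has only real zeros. Since $\sigma\geq1$, the function $\psi(z)=e^{(\sigma-1)z}h(z)$ is the locally uniform limit of the polynomials
\[
c\left(z+\frac1n\right)^{\ell}\left(1+\frac{(\sigma-1)z}{n}\right)^n\prod_{j\le\min\{n,\omega\}}\left(1+\frac z{x_j}\right),
\]
whose zeros are negative. As $P_k$ depends linearly on finitely many Taylor coefficients of $\psi$, we may assume that $\psi$ is such a polynomial, of degree $N$ say. Then $P_k\equiv0$ for $k>2N$, so let $k\le2N$.

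Fix $x$ with $\im x>0$. The polynomial $f(t)=\psi(xt-\alpha t^2)$ has degree $2N$. If $f(t)=0$, then $xt-\alpha t^2=-b$ for some $b>0$. Thus $t\neq0$ and $x=\alpha t-b/t$, whence
\[
0<\im x=\left(\alpha+\frac b{|t|^2}\right)\im t .
\]
So all zeros of $f$ lie in the open upper half-plane, and by the Gauss--Lucas theorem the same is true of $f^{(k)}$. Therefore $k!\,P_k(x)=f^{(k)}(0)\ne0$. A real polynomial with no zeros in the upper half-plane has only real zeros, which proves the first assertion. The second follows from Theorem \ref{Pthm}.
\end{proof}

\subsection{The converse of Theorem \ref{real}}
We now turn to formula \eqref{monomial}. If $\sigma<1$, then $L$ is very small on high powers of $r-\sigma$. We show that the reality of the zeros of $Q_k$ would spread this smallness to a whole basis of the polynomials of degree at most $k$. The zeros of $\varphi$ play no part.

\begin{thm}\label{nonreal}
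Suppose that $\varphi(x)=e^{\sigma x}h(x)$, where $-1<\sigma<1$ and $h\not\equiv0$ is a real entire function with $|h^{(n)}(0)|^{1/n}\to0$. Then $Q_k(x)$ has non-real zeros for all sufficiently large $k$.
\end{thm}
\begin{proof}
Let $p=(1+\sigma)/2$ and $q=(1-\sigma)/2$, both of which lie in $(0,1)$. The polynomials $u=r-1$ and $v=r-\sigma$ satisfy
\[
v=pu+q(r+1),\qquad v-u=2q .
\]
By \eqref{shift}, $L[v^n]=h^{(n)}(0)$. Fix $d$ with $h^{(d)}(0)\ne0$, fix $\ve$ with $0<\ve<(pq/3)^2$, and choose $C$ so that $|L[v^n]|\le C\ve^n$ for all $n$.

Suppose that $k\ge d$ and that $Q_k$ has only real zeros. Write $m=[k/2]$ and
\[
\nu_j=L[u^{k-j}v^j]\qquad(0\le j\le k).
\]
Expanding $u^{k-j}=(v-2q)^{k-j}$ gives
\begin{equation}\label{upper}
|\nu_j|\le C(\ve+2q)^{k-j}\ve^j\le C\,3^k\ve^m\qquad(m\le j\le k).
\end{equation}

The polynomial $Q_k$ is even or odd, so it is a monomial times a product of factors $x^2-y^2$ with $y$ real. Hence the coefficients of $x^k,x^{k-2},\dots$ weakly alternate in sign. By \eqref{monomial}, the numbers
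\[
\mu_i=L[u^{k-i}(r+1)^i]\qquad(0\le i\le m)
\]
are therefore all non-negative or all non-positive. Expanding $v^j=(pu+q(r+1))^j$, we find that for $0\leq j\le m$,
\[
p^{-j}|\nu_j|=\sum_{i=0}^j\binom ji\left(\frac qp\right)^i|\mu_i| .
\]
The right side is non-decreasing in $j$, so
\begin{equation}\label{lower}
|\nu_j|\le p^{-k}|\nu_m|\qquad(0\le j\le m).
\end{equation}

By \eqref{upper} and \eqref{lower}, $|\nu_j|\le C(3/p)^k\ve^m$ for every $j$. On the other hand,
\begin{equation}\label{span}
(2q)^{k-d}h^{(d)}(0)=L\left[v^d(v-u)^{k-d}\right]=\sum_{i=0}^{k-d}(-1)^{k-d-i}\binom{k-d}{i}\nu_{d+i}.
\end{equation}
It follows that
\[
0<|h^{(d)}(0)|\le q^{d-k}\max_j|\nu_j|\le C\left(\frac3{pq}\right)^k\ve^{[k/2]}.
\]
By the choice of $\ve$, the right side tends to $0$ as $k\to\infty$. Hence only finitely many $Q_k$ have only real zeros.
\end{proof}

\begin{rem}
If $h$ is a polynomial of degree $N$, no estimate is needed. For $k\ge2N+2$ we have $\nu_j=0$ whenever $j\ge m$, so \eqref{lower} would force all the $\nu_j$ to vanish, contrary to \eqref{span} with $d=N$. Thus $Q_k$ has non-real zeros for every $k\geq2N+2$.
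\end{rem}

The next theorem contains \cite[Theorems 3.9 and 3.16]{FP}, since the hypotheses of each of them include the reality of the zeros of $Q_k$ for all $k\geq2$.

\begin{thm}\label{equiv}
If $\varphi\in\LP^+$, then the following are equivalent:
\begin{enumerate}
\item[(i)] $\sq$ is a non-trivial $\Ha$-multiplier sequence;
\item[(ii)] $Q_k(x)$ has only real zeros for every $k$;
\item[(iii)] $Q_k(x)$ has only real zeros for infinitely many $k$.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem \ref{real} shows that (i) implies (ii), which implies (iii). If (iii) holds, then $\sigma\ge1$ by Lemma \ref{typezero} and Theorem \ref{nonreal}, and (i) follows from Theorem \ref{Pthm}.
\end{proof}

\section{A note on sequences which change sign}\label{signs}
Problem 5.2 of \cite{FP} concerns arbitrary classical multiplier sequences, whose terms may alternate in sign. Since Theorem \ref{nonreal} allows $\sigma<0$, it covers these as well.

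\begin{cor}
If $\sq$ is a classical multiplier sequence and $Q_k(x)$ has only real zeros for infinitely many $k$, then $T$ is reality preserving.
\end{cor}
\begin{proof}
We may assume that the sequence is not identically zero. By Theorem \ref{PSthm}, after replacing $T$ by $-T$ if necessary, $\varphi(x)=\widetilde\varphi(\eta x)$ with $\eta=\pm1$ and $\widetilde\varphi(x)=e^{\sigma x}h(x)\in\LP^+$. Lemma \ref{typezero} and Theorem \ref{nonreal}, applied to $\varphi(x)=e^{\eta\sigma x}h(\eta x)$, show that $\sigma\ge1$. By Theorem \ref{Pthm}, the Hermite diagonal operator $\widetilde T$ associated to $\widetilde\varphi$ is reality preserving. Since $\Ha_n(\eta x)=\eta^n\Ha_n(x)$, we have $T[f](x)=\widetilde T[f](\eta x)$, and so $T$ is reality preserving too.
\end{proof}

\section{Open problems}
The corollary fails for arbitrary real sequences. As observed in \cite{FP}, the sequence $\{n+a\}_{n=0}^\infty$ gives $T=a+xD-\alpha D^2$, which is not reality preserving when $a<0$. This suggests the following.

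\begin{prob}
Describe all real sequences for which every $Q_k(x)$ has only real zeros.
\end{prob}

Theorem \ref{nonreal} does not count the non-real zeros. When $h$ is constant, \eqref{gf} shows that $Q_k$ is a multiple of a Hermite polynomial of imaginary argument, so it has at most one real zero.

\begin{prob}
If $\varphi\in\LP^+$ and $\sigma<1$, is the number of real zeros of $Q_k(x)$ always $o(k)$ as $k\to\infty$?
\end{prob}

\end{document}
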